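\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Laguerre inequalities and zeros at negative time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bickel, Pascoe and Sargent introduced a hierarchy of relaxations of the Riemann hypothesis, beginning with Csordas's conjectured Laguerre inequality. We prove Newman's conjecture for every level of this hierarchy. For each $t<0$, the de Bruijn--Newman deformation $\Xi_t$ has infinitely many positive local minima or negative local maxima, and it violates each generalized Laguerre inequality. The same is true of all its derivatives.

We also find the limiting distribution of the zeros of $\Xi_t$. The real zeros have density zero, and the others fill a two-dimensional region uniformly. Both results are unconditional, and each strengthens the theorem of Rodgers and Tao that $\Xi_t$ has a non-real zero.
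\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and setup}
Let $f$ be a real entire function of genus at most one, and put $g=-f'/f$. Following Bickel, Pascoe and Sargent \cite{BPS}, we say that $f$ is in the \textbf{$N$-th order Laguerre--P\'olya class} ($N$-LP) if the Hankel matrix
\[
\left[\frac{g^{(i+j-1)}(x)}{(i+j-1)!}\right]_{i,j=1}^N
\]
is positive semidefinite at every real $x$ with $f(x)\ne0$. These classes shrink as $N$ grows, and $f$ lies in all of them exactly when its zeros are real.

A second family of tests comes from the expansion
\[
|f(x+iy)|^2=\sum_{n\ge0}\mathcal L_n[f](x)\,y^{2n}.
\]
The zeros of $f$ are real exactly when all the \textbf{generalized Laguerre inequalities} $\mathcal L_n[f]\ge0$ hold on $\R$; see \cite{CV}. Both families begin with the Laguerre inequality $f'^2-ff''\ge0$. This fails in the most visible way at a \textbf{wrong extremum}, by which we mean a real point where $f'=0$ and $ff''>0$.

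A single test is much weaker than real rootedness. For instance, $(z^2+2)\cos z$ is in $1$-LP. The tests therefore give relaxations of the Riemann hypothesis, and one would like to know whether they leave any more room than the hypothesis itself.

The classical way to measure room is the heat flow. Write $\Xi(z)=\xi(\frac12+iz)=\int_\R\Phi(u)e^{izu}\,du$, where $\Phi$ is positive and even, and set
\[
\Xi_t(z)=\int_\R e^{tu^2/4}\Phi(u)e^{izu}\,du,\qquad \Lambda_t(z)=\Xi_t(\sqrt z).
\]
In the notation of \cite{RT}, $\Xi_t(z)=8H_t(2z)$. By de Bruijn \cite{dB} and Newman \cite{New}, there is a real constant $t_*$ such that $\Xi_t$ has only real zeros if and only if $t\ge t_*$. The Riemann hypothesis says that $t_*\le0$. Newman conjectured that $t_*\ge0$, so that the hypothesis could only barely be true, and Rodgers and Tao \cite{RT} proved this.

\subsection{Main results}
Our first theorem says that none of these relaxations survives to any negative time.

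\begin{theorem}\label{thm:1}
Fix $t<0$ and integers $k\ge0$, $n\ge1$. For all large $T$, the function $\Xi_t^{(k)}$ has a wrong extremum in $[T,2T]$, and $\mathcal L_n[\Xi_t^{(k)}]$ is negative somewhere in $[T,2T]$. The same holds for $\Lambda_t^{(k)}$ in $[T^2,4T^2]$. In particular, neither $\Xi_t$ nor $\Lambda_t$ is in $N$-LP for any $N\ge1$.
\end{theorem}

All of these failures come from one local picture, in which $\Xi_t$ imitates a function whose zeros lie on a \emph{vertical} line.

\begin{theorem}\label{thm:2}
Fix $t<0$ and $\varepsilon=\pm1$, and put $h=(|t|/(4\log\log T))^{1/2}$. For all large $T$ there are real numbers $x_T\in[\frac65T,\frac95T]$, $A_T\ne0$ and $c_T$, with $|c_T|\le\frac12+o(1)$, such that
\[
A_T\,\Xi_t(x_T+hz)=e^{c_Tz}\left(e^z+\varepsilon e^{-z}\right)+o(1)
\]
as $T\to\infty$, locally uniformly in $z\in\mathbb C$.
\end{theorem}

Both theorems are proved in Section \ref{sec:peaks}. Our third result, proved in Section \ref{sec:zeros}, locates almost all the zeros. We count with multiplicity and write $E(T)=T\sqrt{\log T\log\log T}$.

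\begin{theorem}\label{thm:3}
Fix $t<0$.
\begin{enumerate}
\item Uniformly for $0\le Y\le\frac{|t|}4\log T$, the number of zeros $x+iy$ of $\Xi_t$ with $T\le x\le2T$ and $|y|\le Y$ is
\[
\frac{2YT}{\pi|t|}+O_t(E(T)).
\]
\item There are $\frac T\pi\log T+O_t(E(T))$ zeros in $|z|\le T$. All but $O_t(E(T))$ of them lie in the region $|y|\le\frac{|t|}4\log|x|$.
\end{enumerate}
In particular, the proportion of the zeros in $|z|\le T$ that are real is $O_t\big(\sqrt{\log\log T/\log T}\big)$.
\end{theorem}

The idea behind Theorem \ref{thm:2} is as follows. At negative time, $\Xi_t$ is essentially Hardy's function $Z$ smoothed by a Gaussian. If $Z$ has two tall narrow peaks and is small around them, then $\Xi_t$ is locally a combination of two Gaussians. Near the point where these have equal size, it looks like $\cosh$ or $\sinh$.

A resonator can create each peak, but second moments do not show that the two peaks ever occur together. We prove that they do, with either relative sign, by computing a twisted fourth moment. The computation is short because the separation of the peaks makes the off-diagonal main term negligible.

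Section \ref{sec:rh} relates the theorems to earlier work. Sections \ref{sec:prelim} and \ref{sec:moments} contain the preliminary estimates.

\section{Connections to the Riemann hypothesis}\label{sec:rh}

\subsection{The relaxation hierarchy}
In \cite{BPS}, the conjecture that $\Lambda_0$ is in $N$-LP is called $N$-HRRH. The case $N=1$ goes back to Csordas \cite{Cs}. Assuming $N$-HRRH and a spacing conjecture, Bickel, Pascoe and Sargent obtain zero-free regions next to the critical line. Define
\[
t_N=\inf\{t:\Lambda_t\text{ is in $N$-LP}\}.
\]
The classes are nested, and $\Lambda_t$ lies in all of them for $t\ge t_*$. Theorem \ref{thm:1} therefore gives the following.

\begin{corollary}
We have $0\le t_1\le t_2\le\dots\le t_*$. If $N$-HRRH holds, then $t_N=0$.
\end{corollary}

Theorem \ref{thm:1} also covers Farmer's conditions, discussed in \cite[\S2.1]{BPS}, that $\Lambda_0$ and its derivatives have positive local maxima and negative local minima. Each of them fails separately at every negative time. We emphasize that our theorems neither prove nor disprove any of these conjectures at $t=0$.

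\subsection{Earlier work}
Csordas, Ruttan and Varga \cite{CRV} used a numerical violation of the Laguerre inequality to show that $t_*>-0.0991$. Such a violation at one time gives non-real zeros at all earlier times, but it does not give violations at those times. Indeed, a conjugate pair can be too high to be noticed until shortly before it lands on the axis. For the same reason, Theorem \ref{thm:1} is not a formal consequence of $t_*\ge0$. At $t=0$, Sra \cite{Sra} has shown that the Riemann hypothesis up to height $T$ implies all the generalized Laguerre inequalities for $|x|\le T-\frac12$.

Dobner \cite{Dob} gave a second proof that $t_*\ge0$, by approximating $\Xi_t$ with a Dirichlet series. The non-real zeros he finds lie near the boundary of the region in Theorem \ref{thm:3}. Negative times were also explored numerically and heuristically in the online discussions of the Polymath project \cite{Pol}. To our knowledge, it was not known that even a positive proportion of the zeros are non-real.

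For $t>0$, all but finitely many zeros are real \cite{KKL}. For $t=0$, a positive proportion are real by Selberg's theorem \cite[Chapter X]{Tit}, and more than two thirds are now known to be \cite{TT}. Theorem \ref{thm:3} shows that Selberg's theorem, too, is only barely true. The uniform spreading resembles the passage from the semicircle law to the circular law in the heat flow conjecture of Hall and Ho \cite{HH}. We expect that the true number of real zeros has order $T$, but we do not prove this.

Several of our tools are borrowed. The resonance method is Soundararajan's \cite{Sou}. Our weights are truncated exponentials of prime sums, as in \cite{HRS}. Kloosterman sums were applied to the fourth moment by Heath-Brown \cite{HB}. Lemma \ref{lem:dir} is in the spirit of \cite{Dob,Pol}.

\section{Dirichlet series associated to the heat flow}\label{sec:prelim}

From now on $t<0$ is fixed, and implied constants may depend on it. We set
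\[
\sigma=\sqrt{|t|/2},\qquad L=\log T,\qquad Q=Q(x)=\sqrt{x/2\pi},
\]
where $T$ is large and $x\in[T/2,4T]$. A quantity is \emph{negligible} if it is $O(T^{-C})$ for every $C$. Standard facts about $\zeta$ are taken from \cite{Tit}.

Let $Z(x)=e^{i\theta(x)}\zeta(\frac12+ix)$ be Hardy's function. It is real and is $O(x^{1/6}\log x)$. We have $\Xi=-MZ$, where
\[
M(x)=\tfrac12(x^2+\tfrac14)\pi^{-1/4}\,|\Gamma(\tfrac14+\tfrac{ix}2)|.
\]
Stirling's formula gives $(\log M)'=-\frac\pi4+O(x^{-1})$, $(\log M)''=O(x^{-2})$ and $\theta'=\log Q+O(x^{-2})$. Define the real function
\[
Z_x(s)=-e^{\pi s/4}\,\Xi(x+s)/M(x).
\]
Then $Z_x(s)\ll(T+|s|)^2$ for all real $s$, and
\begin{equation}\label{eq:Zx}
Z_x(s)=Z(x+s)+O(T^{-4/5})\qquad(|s|\le L^2).
\end{equation}
In all the Gaussian integrals below, the range $|s|>L^2$ is negligible.

The function $\Xi_t$ is the convolution of $\Xi$ with the centered Gaussian density of variance $\sigma^2$. Completing the square gives, for a constant $C_\sigma>0$,
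\begin{equation}\label{eq:F}
\begin{gathered}
\Xi_t\big(x+\tfrac{\pi\sigma^2}4+z\big)=-C_\sigma M(x)e^{-\pi z/4}F_x(z),\\
F_x(z)=\int_\R Z_x(s)e^{-(z-s)^2/2\sigma^2}ds.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:dir}
Let $c,\omega$ be real and $O(L)$, and let $L^{-1/2}\le w\le\sigma$. Then
\begin{multline*}
\int_\R Z_x(s)e^{-(s-c)^2/2w^2-i\omega(s-c)}ds\\
=\sqrt{2\pi}\,w\,e^{i\theta(x)}\sum_{n\ge1}n^{-\frac12-ix}(Q/n)^{ic}e^{-w^2(\log(Q/n)-\omega)^2/2}+O(T^{-4/5}).
\end{multline*}
\end{lemma}

\begin{proof}
For $|s|\le L^2$ we have $\theta(x+s)=\theta(x)+s\log Q+O(L^4/T)$. So we may replace $Z_x(s)$ by $e^{i\theta(x)}Q^{is}\zeta(\frac12+ix+is)$. Move the contour to $\Im s=-1$. The pole lies at $\Re s=-x$ and contributes negligibly. Now expand $\zeta$ and integrate term by term.
\end{proof}

\section{Twisted fourth moments}\label{sec:moments}

We will place peaks at $x\pm a$. Put
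\[
b=\sqrt{2\log L},\qquad a=\sigma b,\qquad w=L^{-1/2}(\log L)^{1/4},
\]
and measure the peaks by the real numbers
\[
\eta_\pm=\int_\R Z_x(s)g_\pm(s)\,ds,\qquad g_\pm(s)=e^{-(s\mp a)^2/2w^2}.
\]
The width is chosen so that both $e^{-\delta a^2/w^2}$ and $e^{-\delta w^2L^2}$ are negligible for every fixed $\delta>0$.

To define the weights, let $V=\exp(L/(\log L)^3)$ and $d=\lceil(\log L)^2\rceil$. For unimodular variables $X(p)$, extended completely multiplicatively, set
\[
P_\pm=\sum_{p\le V}X(p)p^{-\frac12\mp ia},\qquad B_\pm=\Big|\sum_{j=0}^d\frac{(P_\pm/2)^j}{j!}\Big|^2.
\]
Throughout, $W=B_+^mB_-^{m'}$ with integers $0\le m,m'\le10$. Then
\[
W=\sum_{h,k}c(h,k)X(h)\overline{X(k)},
\]
where $h$, $k$ and $\sum|c(h,k)|$ are at most $V^{O(d)}=T^{o(1)}$.

We use two averages. Fix a smooth $\psi\ge0$ supported in $[\frac54,\frac74]$ with integral one, and let $\E f=T^{-1}\int f(x)\psi(x/T)\,dx$. Under $\E$ we substitute $X(p)=p^{-ix}$. Under $\EE$, the $X(p)$ are independent and uniform on the unit circle.

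For $\alpha\in\mathbb C^4$ with $|\Re\alpha_j|\le\frac1{10}$, define
\begin{gather*}
\mathcal E_\alpha=\prod_{p\le V}\ \prod_{j=1,2}\Big(1-\frac{X(p)}{p^{1/2+\alpha_j}}\Big)^{-1}\prod_{j=3,4}\Big(1-\frac{\overline{X(p)}}{p^{1/2+\alpha_j}}\Big)^{-1},\\
\mathcal T_W(\alpha)=\frac{\EE[W\mathcal E_\alpha]}{\EE[\mathcal E_\alpha]},\qquad
\mathcal A(\alpha)=\frac{\prod_{j=1,2}\prod_{l=3,4}\zeta(1+\alpha_j+\alpha_l)}{\zeta(2+\alpha_1+\alpha_2+\alpha_3+\alpha_4)}.
\end{gather*}
By Ramanujan's identity, $\EE[\mathcal E_\alpha]$ is the part $p\le V$ of the Euler product of $\mathcal A(\alpha)$. In particular it does not vanish. Let $\mathcal Z_{h,k}(\alpha)$ be the meromorphic continuation of
\[
\sum_{hn_1n_2=kn_3n_4}\ \prod_{j=1}^4n_j^{-1/2-\alpha_j}.
\]
Comparing Euler products gives
\begin{equation}\label{eq:diag}
\sum_{h,k}c(h,k)\mathcal Z_{h,k}(\alpha)=\mathcal A(\alpha)\mathcal T_W(\alpha).
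\end{equation}
The function $\mathcal T_W$ is holomorphic. It is bounded by $T^{o(1)}$, because the term $(h,k)$ involves only one bounded factor for each prime dividing $hk$.

We write $f\lesssim g$ for $f\ll(\log L)^{O(1)}g$, and we set
\[
\kappa(s)=1+\frac1{|s|+1/L}.
\]

\begin{lemma}\label{lem:twist}
Let $\alpha=(is_1,is_2,-is_3,-is_4)+O(1/L)$, with $s_j$ real and $|s_j|\le L^2$. Then
\[
|\mathcal T_W(\alpha)|\lesssim L^{(m^2+m'^2)/4}\prod_{j=1}^4\kappa(s_j-a)^{m/2}\kappa(s_j+a)^{m'/2}.
\]
If $\alpha=(is_1,is_2,-is_1,-is_2)$, then $\mathcal T_W(\alpha)$ is positive and the reverse inequality $\gtrsim$ also holds.
\end{lemma}

\begin{proof}
We first replace $W$ by $W^*=\exp(m\Re P_++m'\Re P_-)$. The tail of the series for $e^{z/2}$ beyond degree $d$ is at most $e^{-d+2|z|}$, so
\[
|W-W^*|\ll e^{-d}e^{C|P_+|+C|P_-|}.
\]
By independence, the moments $\EE e^{C|P_\pm|}$, for fixed $C$, and $\EE|\mathcal E_\alpha|^2$ are $L^{O(1)}$. So is $1/|\EE\mathcal E_\alpha|$. By Cauchy--Schwarz, the replacement changes $\mathcal T_W$ by $e^{-d}L^{O(1)}=o(1)$.

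Now $\mathcal T_{W^*}$ is an Euler product. Put $u_p=(mp^{-ia}+m'p^{ia})/(2\sqrt p)$. For large $p$, the factor at $p$ is
\[
\exp\Big(|u_p|^2+\bar u_p\frac{p^{-\alpha_1}+p^{-\alpha_2}}{\sqrt p}+u_p\frac{p^{-\alpha_3}+p^{-\alpha_4}}{\sqrt p}+O(p^{-3/2})\Big).
\]
The factors at the remaining primes are bounded. In the second case of the lemma $\mathcal E_\alpha>0$, so all factors are positive and these are also bounded below.

The perturbation $O(1/L)$ changes the sum of the exponents by $O(\sum_{p\le V}\log p/(pL))=O(1)$. Finally, for $|s|\le2L^2$,
\[
\exp\sum_{p\le V}\frac{\cos(s\log p)}p\asymp\Big|\zeta\Big(1+\frac1{\log V}+is\Big)\Big|,
\]
and this is both $\lesssim\kappa(s)$ and $\gtrsim\kappa(s)$. Apply it with $s=0$, $s=2a$ and $s=s_j\pm a$.
\end{proof}

For upper bounds we use the theorem of Hughes and Young \cite[Theorem 1]{HY}. Let $\psi_1$ be smooth and supported in $[T/2,4T]$, with $\psi_1^{(j)}\ll_jT^{-j}$. Let $(h,k)=1$, $hk\le T^{2/11-\delta}$ and $\alpha_j\ll1/L$. Their theorem states that
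\begin{multline*}
\int\Big(\frac hk\Big)^{-ix}\prod_{j=1,2}\zeta(\tfrac12+\alpha_j+ix)\prod_{j=3,4}\zeta(\tfrac12+\alpha_j-ix)\,\psi_1(x)\,dx\\
=\sum_{\alpha'}\mathcal Z_{h,k}(\alpha')\int\Big(\frac x{2\pi}\Big)^{-\lambda(\alpha')}\psi_1(x)\,dx+O\big(T^{3/4+\delta}(hk)^{7/8}\big).
\end{multline*}
The six vectors $\alpha'$ are obtained by exchanging some of $\alpha_1,\alpha_2$ with equally many of $\alpha_3,\alpha_4$ and negating the exchanged entries. The exponent $\lambda(\alpha')$ is the sum of the $\alpha_j$ that were exchanged. Coprimality is no restriction for us, since $\mathcal Z_{h,k}$ depends only on $h/k$.

\begin{lemma}\label{lem:upper}
For $|s|\le L^2$,
\[
\E[WZ_x(s)^4]\lesssim L^{4+(m^2+m'^2)/4}\kappa(s-a)^{2m}\kappa(s+a)^{2m'}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Zx} we may replace $Z_x(s)$ by $Z(x+s)$. Change variables from $x$ to $x-s$ and insert shifts $\alpha$. The resulting integral is holomorphic in $\alpha$, so its value at $0$ is bounded by its maximum on the torus $|\alpha_j|=3^j/L$.

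On this torus, the formula of Hughes and Young and \eqref{eq:diag} give six terms, each of size
\[
O\big(L^4\,|\mathcal T_W(\alpha'+(is,is,-is,-is))|\big),
\]
and an error $O(T^{-1/5})$. Now apply Lemma \ref{lem:twist}.
\end{proof}

The next lemma shows that the two peaks coexist. Its shifts are too large for the formula just quoted, so we argue directly.

\begin{lemma}\label{lem:mixed}
The averages $\E[W\eta_+^3\eta_-]$ and $\E[W\eta_+\eta_-^3]$ are $O(T^{-1/25})$, and
\[
\E[(B_+B_-)^8\eta_+^2\eta_-^2]\gtrsim L^{46}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dir}, $\eta_\pm=e^{i\theta(x)}\sum_nf_\pm(n)n^{-ix}+O(T^{-4/5})$, where
\begin{equation}\label{eq:f}
\begin{aligned}
f_\pm(n)&=\sqrt{2\pi}\,w\,n^{-1/2}(Q/n)^{\pm ia}e^{-w^2\log^2(Q/n)/2}\\
&=\int_\R n^{-1/2}(Q/n)^{is}g_\pm(s)\,ds.
\end{aligned}
\end{equation}
Let $*$ denote either sign. By symmetry it suffices to treat $W\eta_+^2\eta_-\eta_*$. Since the $\eta_\pm$ are real, this equals $W\eta_+\eta_-\overline{\eta_+\eta_*}$. Since $\eta_\pm\ll T^{1/6}L$, its average is, up to $O(T^{-1/4})$,
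\begin{equation}\label{eq:expand}
\sum_{h,k}c(h,k)\sum_{n_1,\dots,n_4}\E\Big[f_+(n_1)f_-(n_2)\overline{f_+(n_3)f_*(n_4)}\Big(\frac{hn_1n_2}{kn_3n_4}\Big)^{-ix}\Big].
\end{equation}

\medskip
\noindent\textbf{Step 1:} The terms with $\ell:=hn_1n_2-kn_3n_4\ne0$ contribute $O(T^{-1/5})$.
\medskip

Fix a small $\delta>0$. With negligible error, we may insert smooth cutoffs restricting each $n_j$ to $[T^{1/2-\delta},T^{1/2+\delta}]$. Repeated integration by parts in $x$ then lets us assume that $|\ell|\le T^{5\delta}$.

Fix $h,k,\ell,x$ and $n_3$, and put $q=kn_3$. Eliminating $n_4$ leaves
\[
\sum_{hn_1n_2\equiv\ell\ (\mathrm{mod}\ q)}\Psi(n_1,n_2),\qquad \Psi(y_1,y_2)=f_+(y_1)f_-(y_2)\Theta(y_1y_2),
\]
where the cutoffs are suppressed and
\[
\Theta(y)=\overline{f_+(n_3)f_*\big((hy-\ell)/q\big)}\Big(\frac{hy}{hy-\ell}\Big)^{-ix}.
\]
The function $\Psi$ is $O(T^{-1+O(\delta)})$, and each differentiation saves a factor $T^{1/2-O(\delta)}$. By Poisson summation the sum equals
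\[
\frac1{q^2}\sum_{r_1,r_2}\widehat\Psi\Big(\frac{r_1}q,\frac{r_2}q\Big)S(r_1,r_2),\qquad
S(r_1,r_2)=\sum_{\substack{u_1,u_2\ \mathrm{mod}\ q\\hu_1u_2\equiv\ell}}e\Big(\frac{r_1u_1+r_2u_2}q\Big),
\]
where $e(y)=e^{2\pi iy}$. We have $\widehat\Psi\ll T^{O(\delta)}$, and the terms with $|r_1|+|r_2|>T^{O(\delta)}$ are negligible.

The zero frequency is also negligible. Indeed, after removing the cutoffs on $y_1$ and $y_2$,
\[
\widehat\Psi(0,0)=\int\Theta(y)\int_0^\infty f_+(v)f_-(y/v)\,\frac{dv}v\,dy.
\]
The inner integral is the Fourier transform of a Gaussian in $\log v$, evaluated at frequency $2a$. It is $O(y^{-1/2}e^{-a^2/w^2})$.

For the other frequencies, let $h_0=(h,q)$ and $q'=q/h_0$. The sum $S$ vanishes unless $h_0$ divides $\ell$, $r_1$ and $r_2$. In that case put $r_j'=r_j/h_0$. The congruence becomes $u_1u_2\equiv\ell'\pmod{q'}$ for some $\ell'$ with $(\ell',q')\le|\ell|$. Splitting according to $\nu=(u_1,q')$ gives
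\[
S(r_1,r_2)=h_0^2\sum_{\nu\mid(\ell',q',r_2')}\nu\,\mathrm{Kl}\big(r_1',r_2'\ell'/\nu^2;q'/\nu\big).
\]
Weil's bound \cite[Corollary 11.12]{IK} is
\[
|\mathrm{Kl}(r,r';q)|\le\tau(q)(r,r',q)^{1/2}q^{1/2}.
\]
Since $(r_1,r_2)\ne(0,0)$ and $\ell\ne0$, it gives $S\ll q^{1/2}T^{O(\delta)}$. So each $n_3$ contributes $O(T^{-3/4+O(\delta)})$. Summing over $n_3,\ell,h,k$ and averaging over $x$ gives $O(T^{-1/4+O(\delta)})$, which completes Step 1.

\medskip
\noindent\textbf{Step 2:} Evaluate the terms with $\ell=0$.
\medskip

By \eqref{eq:f} and \eqref{eq:diag}, their sum for a given $x$ is
\[
\int g_+(s_1)g_-(s_2)g_+(s_3)g_*(s_4)\,Q^{\alpha_1+\alpha_2+\alpha_3+\alpha_4}\mathcal A(\alpha)\mathcal T_W(\alpha)\,ds_1\cdots ds_4.
\]
Here $\alpha=(is_1,is_2,-is_3,-is_4)$, the variables $s_3,s_4$ are real, and $\Im s_1=\Im s_2=-\frac1{100}$.

For $|\Im s|\le\frac1{10}$ we have $|g_\pm(s)|\le T^{o(1)}g_\pm(\Re s)$. We may therefore restrict $s_3,s_4$ to within $a/4$ of the centers of their Gaussians, and $\Re s_1,\Re s_2$ to within $a/2$ of theirs. The errors are negligible, as are the connecting segments in the following contour shifts.

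Move $s_2$ to $\Im s_2=\frac1{10}$. The new integral is $O(Q^{-9/100}T^{o(1)})=O(T^{-1/25})$. If $*$ is $+$, no pole is crossed, and the first assertion follows.

If $*$ is $-$, we cross the simple pole $s_2=s_4$. In its residue, move $s_1$ to $\Im s_1=\frac1{10}$ as well, crossing only the pole $s_1=s_3$. Up to $O(T^{-1/25})$ we are left with
\[
\frac{4\pi^2}{\zeta(2)}\iint g_+(s)^2g_-(s')^2\,|\zeta(1+is-is')|^2\,\mathcal T_W(is,is',-is,-is')\,ds\,ds',
\]
taken over $|s-a|,|s'+a|\le a/4$. The integrand is nonnegative, and $|\zeta(1+is-is')|\gtrsim1$. Take $m=m'=8$ and keep only the region $|s-a|,|s'+a|\le1/L$. Lemma \ref{lem:twist} gives the lower bound $L^{-2}\cdot L^{32}\cdot L^{16}=L^{46}$.
\end{proof}

\section{Functions with two peaks}\label{sec:peaks}

We now find a height at which the two peaks dominate everything near them. Let $I_\pm=\{s:|s\mp a|\le1/b\}$, and define
\begin{gather*}
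U_\pm=\int_{I_\pm}|Z_x(s)|\,\frac{|s\mp a|}w\,ds,\\
U_0=\frac1T+L^2\int_{\R\setminus(I_+\cup I_-)}|Z_x(s)|\,G(s)\,ds,
\end{gather*}
where $G(s)=\exp(-\max(|s|-a,0)^2/2\sigma^2)$. The quantities $U_\pm$ measure the spread of the peaks, and $U_0$ measures the background.

\begin{proof}[Proof of Theorem \ref{thm:2}]
\ \par\medskip
\noindent\textbf{Step 1:} There is an $x\in[\frac54T,\frac74T]$ such that
\begin{equation}\label{eq:good}
\varepsilon\eta_+\eta_->L^{1/4}\big(U_+|\eta_-|+U_-|\eta_+|+U_0^2\big)+L^{-2}(\eta_+^2+\eta_-^2).
\end{equation}

Multiply both sides by the nonnegative weight
\[
(B_+B_-)^7(B_-\eta_++\varepsilon B_+\eta_-)^2
\]
and apply $\E$. The left side becomes
\[
2\,\E[(B_+B_-)^8\eta_+^2\eta_-^2]+\varepsilon\,\E[B_+^7B_-^9\eta_+^3\eta_-]+\varepsilon\,\E[B_+^9B_-^7\eta_+\eta_-^3].
\]
By Lemma \ref{lem:mixed}, this is $\gtrsim L^{46}$.

For the right side, put $B=(B_+B_-)^{1/2}$ and $\|f\|=\E[B^{20}|f|^4]^{1/4}$. Apply Lemma \ref{lem:upper} with $(m,m')=(6,10)$, $(10,6)$ and $(8,8)$. For $|s|\le L^2$ this gives
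\begin{align*}
\|Z_x(s)/B_\pm\|&\lesssim L^{19/2}\kappa(s\mp a)^3\kappa(s\pm a)^5,\\
\|Z_x(s)/B\|&\lesssim L^9\kappa(s-a)^4\kappa(s+a)^4.
\end{align*}
On $|s|\le a$ we have $\int\kappa^3\lesssim L^2$, $\int\kappa^4\lesssim L^3$ and $\int|s|\kappa^3\lesssim L$. Also $1/w\le L^{1/2}$, and $\kappa(s\mp a)\lesssim1$ outside $I_\pm$. Finally, $g_\pm$ is negligible at distance $a/2$ or more from $\pm a$. Minkowski's inequality now yields
\begin{align*}
\|\eta_\pm/B_\pm\|&\lesssim L^{23/2},&\|U_\pm/B_\pm\|&\lesssim L^{11},\\
\|\eta_\pm/B\|&\lesssim L^{12},&\|U_0/B\|&\lesssim L^{11}.
\end{align*}
Our weight equals $B^{20}(\eta_+/B_++\varepsilon\eta_-/B_-)^2/B^2$. By H\"older's inequality, the weighted average of the right side of \eqref{eq:good} is therefore
\[
\lesssim L^{23}\Big(L^{1/4}\big(L^{45/2}+L^{22}\big)+L^{22}\Big)\ll L^{46-1/4}.
\]
For large $T$ this is smaller than the weighted average of the left side. So \eqref{eq:good} holds for some $x$ in the support of $\psi(\cdot/T)$.

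\medskip
\noindent\textbf{Step 2:} Describe $\Xi_t$ near such an $x$.
\medskip

Put $\mu=|\eta_+\eta_-|^{1/2}$. From \eqref{eq:good}, the product $\eta_+\eta_-$ has sign $\varepsilon$, and
\begin{equation}\label{eq:small}
L^{-2}\le|\eta_-/\eta_+|\le L^2,\qquad U_\pm\le L^{-1/4}|\eta_\pm|,\qquad U_0\le L^{-1/8}\mu.
\end{equation}
Let $z_0=(2b)^{-1}\log|\eta_-/\eta_+|$. Then $|z_0|\le b/2$ and $|\eta_\pm|e^{\pm bz_0}=\mu$.

Let $v=z_0+z/b$, with $z$ in a fixed compact set. By \eqref{eq:F},
\[
e^{(v^2+b^2)/2}F_x(\sigma v)-\eta_+e^{bv}-\eta_-e^{-bv}=\int_\R Z_x(s)K(s)\,ds,
\]
where
\[
K(s)=\exp\Big(\frac{vs}\sigma-\frac{s^2}{2\sigma^2}+\frac{b^2}2\Big)-g_+(s)e^{bv}-g_-(s)e^{-bv}.
\]
On $I_\pm$, the first term is $e^{\pm bv}(1+O(b|s\mp a|))$. There $g_\pm(s)=1+O(|s\mp a|/w)$, and $g_\mp(s)$ is negligible. Hence $K(s)\ll e^{\pm bz_0}|s\mp a|/w$ on $I_\pm$, up to a negligible error.

Elsewhere we use $|\Re v|\le b$ and $e^{b^2}=L^2$, which show that each of the three terms is at most $L^2G(s)$ in modulus. By \eqref{eq:small},
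\[
\int_\R Z_x(s)K(s)\,ds\ll e^{bz_0}U_++e^{-bz_0}U_-+U_0\ll L^{-1/8}\mu.
\]
Consequently,
\[
e^{(v^2+b^2)/2}F_x(\sigma v)=\operatorname{sgn}(\eta_+)\,\mu\,\big(e^z+\varepsilon e^{-z}+O(L^{-1/8})\big).
\]

Set $x_T=x+\pi\sigma^2/4+\sigma z_0$, and note that $h=\sigma/b$. By \eqref{eq:F}, $\Xi_t(x_T+hz)$ is a nonzero real constant times
\[
e^{-\pi\sigma v/4-v^2/2}\big(e^z+\varepsilon e^{-z}+o(1)\big).
\]
The first factor is a positive constant times $e^{c_Tz}(1+o(1))$, where $c_T=-(z_0+\pi\sigma/4)/b$. Since $|z_0|\le b/2$ and $b\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
It suffices to prove the conclusions along a subsequence of any given sequence $T\to\infty$. So we may assume that $c_T\to c\in[-\frac12,\frac12]$ in Theorem \ref{thm:2}. The rescaled $k$-th derivatives then converge locally uniformly to
\[
(1+c)^ke^{(1+c)z}+\varepsilon(-1)^k(1-c)^ke^{-(1-c)z}.
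\]
After a real translation, this is a positive multiple of
\[
f(z)=e^{cz}(e^z+\varepsilon'e^{-z}),\qquad \varepsilon'=\varepsilon(-1)^k,
\]
and we are free to choose the sign $\varepsilon'$.

For $\varepsilon'=1$, the function $f$ has a positive nondegenerate minimum on $\R$. Thus $\Xi_t^{(k)}$ has a wrong extremum within $O(h)$ of $x_T$.

For either sign, $|f(iy)|^2=2+2\varepsilon'\cos2y$, so
\[
\mathcal L_n[f](0)=\frac{2\varepsilon'(-4)^n}{(2n)!}.
\]
This is negative for $\varepsilon'=(-1)^{n+1}$. The sign of $\mathcal L_n$ is unaffected by our rescalings, and a strict inequality persists under small locally uniform perturbations.

Finally, $\Lambda_t(x_T^2+2x_Thz)=\Xi_t(x_T+hz+O(h^2/T))$. So $\Lambda_t$ has the same local limit, and the same arguments apply to it.
\end{proof}

\section{The distribution of the zeros}\label{sec:zeros}

Put $H=\sqrt{L\log L}$, so that $E(T)=TH$. For $x\in[T/2,4T]$ and real $y$, define
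\[
u(x+iy)=\log|F_x(iy)|-\frac{y^2}{2\sigma^2}.
\]
This function is even in $y$, and the integral in \eqref{eq:F} shows that $u\le L$. Let $\mathfrak n$ be the counting measure of the zeros of $\Xi_t(z+\pi\sigma^2/4)$. By \eqref{eq:F}, in the sense of distributions,
\begin{equation}\label{eq:lap}
\Delta u=2\pi\mathfrak n-\sigma^{-2}+O(T^{-2}).
\end{equation}
The zeros will therefore be uniformly distributed wherever $u$ is small on average. The difficulty is to bound $u$ from below.

\begin{lemma}\label{lem:L1}
Uniformly for $|y|\le\sigma^2L/2+H$,
\[
\int_{3T/4}^{5T/2}|u(x+iy)|\,dx\ll TH^2.
\]
\end{lemma}

\begin{proof}
We may assume $y\ge0$. Let $\mathcal S=\{z:u(z)\ge-L\}$, and put $R(z)=H+\operatorname{dist}(z,\mathcal S)$.

\medskip
\noindent\textbf{Step 1:} For $x\in[2T/3,3T]$ we have $R(x+iy)\ll L$, and the integral of $R(x+iy)^2$ over this interval is $O(TH^2)$.
\medskip

Define
\[
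D(x,v)=\sum_{n\ge1}n^{-\frac12-ix}e^{-\sigma^2(\log n-v)^2/2}.
\]
By Lemma \ref{lem:dir}, for $0\le y'\ll L$,
\[
e^{u(x+iy')}=\sqrt{2\pi}\,\sigma\,\big|D\big(x,\log Q(x)-y'/\sigma^2\big)\big|+O(T^{-4/5}).
\]
Put $v=L/2-y/\sigma^2$, so that $-H/\sigma^2\le v\le L/2$. Let $H\le r\le L$, and recall that $\log Q=L/2+O(1)$. We conclude that $R(x+iy)\ll r$ whenever
\begin{equation}\label{eq:anchor}
|D(x',v')|\ge T^{-1/3}
\end{equation}
for some $x'=x+O(r)$ and $v'=v+O(r)$ with $v'\le\log Q(x')$.

At $v'=-3/\sigma^2$ the term $n=1$ dominates, so $|D(x,v')|\gg1$. This gives \eqref{eq:anchor} for every $x$ when $v\le4r$. In particular $R\ll L$.

Suppose now that $v>4r$. We test $D$ against the primes with $v-3r<\log p\le v-2r$. By Mertens' theorem, the sum $\varrho=\sum1/p$ over these primes is $\gg r/L$. Consider
\begin{align*}
J(x)&=\sum_p\frac1{2r\sqrt p}\int_{-r}^rD(x+s,\log p)\,p^{i(x+s)}\,ds\\
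&=\sum_{p,n}\frac{\gamma(\log(n/p))}{\sqrt{np}}\Big(\frac np\Big)^{-ix},
\qquad \gamma(\lambda)=e^{-\sigma^2\lambda^2/2}\,\frac{\sin r\lambda}{r\lambda}.
\end{align*}
The terms $n=p$ contribute $\varrho$, and the other multiples of $p$ contribute $O(\varrho/r)$. The terms with $n>e^{v-r}$ are negligible, because $r\ge H$.

In the remaining terms, the fractions $n/p$ are distinct and $n,p\le\sqrt T$. Their logarithms are therefore separated by $\gg1/T$. By the mean value theorem of Montgomery and Vaughan \cite{MV}, the mean square of these terms over $x\in[2T/3,3T]$ is
\[
\ll\sum_p\frac1p\sum_n\frac{\gamma(\log(n/p))^2}n\ll\frac\varrho r.
\]
By Chebyshev's inequality, $|J(x)|\ge\varrho/2$ outside a set of measure $O(T/(r\varrho))=O(TL/r^2)$. Since $\sum_pp^{-1/2}\ll T^{1/4}$, the inequality $|J(x)|\ge\varrho/2$ implies \eqref{eq:anchor}.

Thus $R(x+iy)\ll r$ outside a set of measure $O(TL/r^2)$. Summing over dyadic $r\in[H,L]$ gives $\int R^2\,dx\ll TH^2+TL\log L$, which proves Step 1.

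\medskip
\noindent\textbf{Step 2:} Pass from $R$ to $u$.
\medskip

Fix $z=x+iy$ and write $R=R(z)$. By \eqref{eq:lap}, the function
\[
\phi(z')=u(z')+\sigma^{-2}\big(|z'-z|^2-16R^2\big)-L
\]
is subharmonic and nonpositive on the disc $|z'-z|<4R$. At some point $z_1$ with $|z_1-z|\le R$ it is at least $-CR^2$.

By the Riesz representation, $-\phi$ is a positive combination of Poisson and Green kernels of this disc. The mean of each kernel over the segment $[z-R,z+R]$ is at most an absolute constant times its value at $z_1$. Hence
\[
\frac1{R(z)}\int_{|x'-x|\le R(z)}|u(x'+iy)|\,dx'\ll R(z)^2.
\]
Integrate this over $x\in[2T/3,3T]$. The function $R$ is $1$-Lipschitz, so each $x'\in[3T/4,5T/2]$ receives total weight at least $2/3$ on the left. The lemma now follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Note that $\sigma^2L/2=\frac{|t|}4\log T$ and $2\pi\sigma^2=\pi|t|$. Translate the rectangle in (1) by $-\pi\sigma^2/4$. Let $\chi(x,y)=\chi_1(x)\chi_2(y)$ be a smooth majorant or minorant of its indicator function, with transitions of length $T/L$ in $x$ and $H$ in $y$. If $Y\le2H$, take the minorant to be zero. By \eqref{eq:lap},
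\[
\int\chi\,d\mathfrak n=\frac1{\pi|t|}\iint\chi+\frac1{2\pi}\iint u\,\Delta\chi+O(1).
\]
The first term is $2YT/(\pi|t|)+O(TH)$. By Lemma \ref{lem:L1}, the second is
\[
\ll TH^2\Big(\frac1H+\frac{L^3}{T^2}\Big)\ll TH.
\]
This proves (1). Taking $Y=0$ and summing dyadically shows that there are $O(E(T))$ real zeros in $[-T,T]$.

For (2), let $n(r)$ count the zeros in $|z|\le r$, and let $n_1(r)$ count those that also satisfy $|y|\le\frac{|t|}4\log|x|$. Since $\Xi_t$ is even, (1) and dyadic summation give
\[
n_1(r)\ge\frac r\pi\log r-O(E(r)).
\]
On the other hand, $\Phi>0$ and $t<0$, so
\[
|\Xi_t(x+iy)|\le\Xi(iy)\le\exp\big(\tfrac12|y|\log(2+|y|)+O(1+|y|)\big).
\]
As $\Xi_t(0)>0$, Jensen's formula gives
\[
\int_0^rn(s)\,\frac{ds}s\le\frac r\pi\log r+O(r).
\]
Subtracting the lower bound for $n_1$, we obtain $\int_0^r(n-n_1)(s)\,ds/s\ll E(r)$. The function $n-n_1$ is nonnegative and nondecreasing, so $(n-n_1)(r/2)\ll E(r)$.

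Finally, each dyadic block $T\le x\le2T$ of the region lies in $|y|\le\frac{|t|}4\log T+O(1)$. The majorant argument above applies to this slightly taller rectangle too. Hence $n_1(r)=\frac r\pi\log r+O(E(r))$, and (2) follows.
\end{proof}

\end{document}
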